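# A short proof of the Hacking–Prokhorov theorem on degenerations of del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacking and Prokhorov classified the $\mathbb Q$-Gorenstein smoothable del Pezzo surfaces with quotient singularities, Picard number one and degree at least five. These include all degenerations of $\mathbb P^2$ with quotient singularities. We give a short proof of their theorem. At a suitable singular point, the leading terms of the pluri-anticanonical sections fill a triangle, so the surface degenerates to a toric surface. The integrality of $K^2$ then forces the Markov-type equations.

## 1. Introduction

We work over $\mathbb C$. Consider the following weighted projective planes, where $a,b,c$ are positive integers.

| $K^2$ | Surface | Condition |
|---|---|---|
| 9 | $\mathbb P(a^2,b^2,c^2)$ | $a^2+b^2+c^2=3abc$ |
| 8 | $\mathbb P(a^2,b^2,2c^2)$ | $a^2+b^2+2c^2=4abc$ |
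| 6 | $\mathbb P(a^2,2b^2,3c^2)$ | $a^2+2b^2+3c^2=6abc$ |
| 5 | $\mathbb P(a^2,b^2,5c^2)$ | $a^2+b^2+5c^2=5abc$ |

We prove both main theorems of [HP05].

**Theorem A** ([HP05, Theorem 1.2]).

1. *Let $X$ be a projective surface with quotient singularities that admits a $\mathbb Q$-Gorenstein smoothing. Suppose that $-K_X$ is ample, $\rho(X)=1$ and $K_X^2\ge5$. Then $X$ is a (possibly trivial) $\mathbb Q$-Gorenstein deformation of a surface in the table.*
2. *Conversely, every $\mathbb Q$-Gorenstein deformation $X$ of a surface in the table has quotient singularities, has $-K_X$ ample, and admits a $\mathbb Q$-Gorenstein smoothing to a del Pezzo surface.*

**Theorem B** ([HP05, Theorem 1.1]). *The surfaces with quotient singularities that admit a smoothing to $\mathbb P^2$ are exactly the planes $\mathbb P(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$ and their $\mathbb Q$-Gorenstein deformations.*

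### Previous proofs

Bădescu [Ba] and Manetti [Ma91, Ma93] began the subject. Manetti's structure theorem [Ma91, Theorem 11] describes the exceptional curves of the minimal resolution of $X$ in terms of a specially chosen ruling.

The proof in [HP05] quotes that theorem and classifies the degenerate fibres of the ruling. It builds a candidate toric surface $Y$ using continued fractions and checks that $Y$ has T-singularities. It then deforms $Y$ to a surface with the same singularities as $X$, and finally proves that this surface is isomorphic to $X$. It also uses singular Riemann–Roch, a Noether formula with Milnor numbers, the classification of Gorenstein del Pezzo surfaces, and Karpov and Nogin's results on Markov-type equations.

The published paper [HP10] also treats $K^2\le4$, by a longer argument. We do not consider that range. I know of no other proof of Theorem A. Recent work on degenerations of rational surfaces [UZ, CU, Zu] quotes it from [HP10] and continues to use continued fractions.

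### What is new

We construct the degeneration directly from $X$, so there is no candidate surface to guess, deform and identify. The construction does not need $X$ to be smoothable. It proves the following statement, which appears to be new.

**Theorem C.** *Let $X$ be a projective surface with $\rho(X)=1$ and $h^0(-K_X)\ge6$. Assume that all its singularities are cyclic quotient singularities, except that Du Val points of type $D$ or $E$ are allowed if $K_X^2>4$. Then there is a $\mathbb Q$-Gorenstein projective family over $\mathbb A^1$ whose fibres over $t\neq0$ are isomorphic to $X$, and whose fibre over $0$ is a toric surface of Picard number one.*

The key step is Lemma 3. Our proof never examines a degenerate fibre of the ruling, and it uses neither continued fractions nor any of the auxiliary results listed above. Beyond textbook surface theory and toric geometry, Theorem A(1) needs only the local fact (Q1) below. The converse needs two standard facts of deformation theory, (Q2) and (Q3). All three are also inputs to [HP05].

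Several ideas are borrowed.

- Using anticanonical sections to control a ruling is Manetti's idea. Lemma 1 is the part of his theorem that we need, and we prove it directly for an arbitrary ruling.
- Degenerating along a valuation is standard in K-stability. It is applied to smooth del Pezzo surfaces in [LXZ, §6] and [Pe].
- Hausen and Király [HK] classified toric surfaces of Picard number one and integral degree. Lemma 4 is contained in [HK, §2], and its method goes back to Markov and Hurwitz.
- Section 5 follows the strategy of [Ma91] and [HP05], with a different proof of the vanishing of $H^2(T_X)$.
- The facts that reduce Theorem B to Theorem A are due to Bădescu and Manetti. We reprove them in Section 6.

## 2. Conventions

A *family* is a proper flat morphism $\mathcal X\to\Delta$ whose fibres $X_t$ are normal irreducible surfaces. Here $\Delta$ is a disc, which we shrink freely. The total space is normal, and $K_{\mathcal X}$ restricts to $K_{X_t}$. The family is a *smoothing* of $X_0$ if $X_t$ is smooth for $t\ne0$.

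The family is *$\mathbb Q$-Gorenstein* if $K_{\mathcal X}$ is $\mathbb Q$-Cartier. The nearby fibres are then called *$\mathbb Q$-Gorenstein deformations* of $X_0$. In such a family $K_{X_t}^2$ is constant, and ampleness of $-K_{X_t}$ is an open condition.

We use two elementary remarks.

**(F1)** *In a smoothing, $h^0(-nK_{X_0})\ge h^0(-nK_{X_t})$ for small $t$.*

Indeed, $\mathcal O(-nK_{\mathcal X})$ is reflexive. So it is flat over $\Delta$, and its restriction to $X_0$ is torsion free and embeds in $\mathcal O(-nK_{X_0})$. Now apply semicontinuity.

**(F2)** *A reflexive sheaf of rank one on $\mathcal X$ that is invertible off $X_0$, and trivial on each $X_t$ with $t\neq0$, is trivial.*

Indeed, its direct image on $\Delta$ is free of rank one. A generator gives a section that does not vanish identically on any fibre, since the fibres are reduced. This section has no zeros off $X_0$. As $X_0$ is irreducible, its divisor is zero.

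We quote the following fact.

**(Q1)** [KSB, Proposition 3.10] *A two-dimensional quotient singularity that admits a $\mathbb Q$-Gorenstein smoothing is cyclic or Du Val.*

## 3. The toric degeneration

Let $X$ be as in Theorem C. It is $\mathbb Q$-factorial with $\rho(X)=1$, so every nonzero effective divisor is ample. In particular $-K_X$ is ample.

Let $\pi\colon S\to X$ be the minimal resolution. Every exceptional curve $C$ of $\pi$ is smooth and rational with $K_S\cdot C\ge0$. The $\mathbb Q$-divisor $\pi^*K_X-K_S$ is effective, so
$$h^0(-K_S)\ge h^0(-K_X)\ge6.$$
Thus $S$ has Kodaira dimension $-\infty$. If $S=\mathbb P^2$, then $X=\mathbb P^2$ and we take the trivial family. Otherwise there is a morphism $p$ from $S$ to a smooth curve with general fibre $F\cong\mathbb P^1$. Fix any such $p$. Call a curve *horizontal* if it is not contained in a fibre.

**Lemma 1.** *Exactly one exceptional curve $B$ of $\pi$ is horizontal, and $B\cdot F=1$.*

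*Proof.* Let $B$ be the reduced sum of the horizontal exceptional curves. If $B=0$, then $F$ misses the exceptional locus. This gives $(\pi_*F)^2=0$, which is impossible because $\pi_*F$ is ample. So it suffices to exclude $B\cdot F\ge2$.

Since $-K_S\cdot F=2$, restriction to $F$ gives $h^0(-K_S-F)\ge6-3=3$. Each component $C$ of $B$ has $(-K_S-F)\cdot C<0$, so it is a fixed component of this system. Hence $M=-K_S-F-B$ has $h^0(M)\ge3$.

Suppose that $B\cdot F\ge2$. Then $M\cdot F\le0$, so each subtraction of $F$ from $M$ lowers $h^0$ by at most one. Thus there is an effective divisor $V\sim M-2F$, and
$$-K_S\sim B+3F+V.$$
As $V\cdot F\le0$, the divisor $V$ has no horizontal component. For a component $C$ of $B$, adjunction now gives
$$2=-(K_S+C)\cdot C=(B-C)\cdot C+3F\cdot C+V\cdot C\ge3,$$
a contradiction. ∎

So $B$ is a section of $p$. Therefore the base of $p$ is $\mathbb P^1$ and $S$ is rational. Put $P=\pi(B)$.

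**Lemma 2.** *The point $P$ is a cyclic quotient singularity.*

*Proof.* Otherwise $P$ is Du Val of type $D$ or $E$, and $K_X^2>4$. In the Dynkin diagram of $(-2)$-curves over $P$, let $B=B_1,\dots,B_k$ be the path from $B$ to the branch vertex, where $k\ge1$. Let $C,C'$ be two neighbours of $B_k$ that are not on this path. Put
$$D=F+B_1+\dots+B_k+\tfrac12(C+C').$$
We have $(F+B_1+\dots+B_k)^2=0$, so $D^2=0+2-1=1$.

The map $\pi$ is crepant over $P$, and $B$ is the only exceptional curve meeting $F$. Hence $\pi^*K_X\cdot D=\pi^*K_X\cdot F=K_S\cdot F=-2$. The Hodge index theorem gives $K_X^2\le4$, a contradiction. ∎

The divisor $-K_X$ is numerically a positive multiple of $\pi_*F$. On $S$, numerical and linear equivalence agree. So there is an ample Cartier divisor $L=-rK_X$ with
$$\pi^*L\sim mF+Z,$$
where $m>0$ and $Z$ is an effective exceptional divisor. Put $e=\pi^*L\cdot F>0$. By Lemma 1, $e$ is also the coefficient of $B$ in $Z$.

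Let $A$ be the analytic local ring of $X$ at $P$. Let $\nu$ be the order of vanishing along $B$, and put
$$I_j=\{\varphi\in A:\nu(\varphi)\ge j\}\qquad(j\in\mathbb Z).$$
Fix a generator of $\mathcal O_X(L)$ at $P$. Using its powers, regard each space $R_n=H^0(X,nL)$ as a subspace of $A$.

**Lemma 3.** *For every $n\ge0$, the map $R_n\to A/I_{ne+1}$ is bijective.*

*Proof.* Let $0\ne s\in R_n$. Since $F$ is nef and $B\cdot F=1$,
$$\nu(s)\le\operatorname{div}(\pi^*s)\cdot F=ne.$$
This proves injectivity.

For all $i$ and $k$, the restriction map $H^i(S,kF)\to H^i(B,kF|_B)$ is an isomorphism, because pullback by $p$ identifies both sides with $H^i(\mathbb P^1,\mathcal O(k))$. Hence $H^1(S,kF-B)=0$.

Consider the ideal sheaf $J=\pi_*\mathcal O_S(-nZ-B)$. It has finite colength, and $J_P\subset I_{ne+1}$. The projection formula and the Leray spectral sequence give
$$H^1(X,J(nL))=H^1\bigl(X,\pi_*\mathcal O_S(nmF-B)\bigr)\hookrightarrow H^1(S,nmF-B)=0.$$
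So $R_n$ surjects onto $\mathcal O_{X,P}/J_P$, and therefore onto $A/I_{ne+1}$. ∎

*Proof of Theorem C.* Let $R=\bigoplus_{n\ge0}R_nw^n$, where $w$ records the degree, so that $X=\operatorname{Proj}R$. Form the Rees algebra
$$\mathcal R=\bigoplus_{n\ge0}\ \bigoplus_{j\in\mathbb Z}(R_n\cap I_j)\,w^nt^{-j}\ \subset\ R[t,t^{-1}].$$
It is a torsion-free $\mathbb C[t]$-algebra graded by $n$, and $\mathcal R[t^{-1}]=R[t,t^{-1}]$. By Lemma 3,
$$\mathcal R/t\mathcal R=\bigoplus_{n\ge0}\ \bigoplus_{j=0}^{ne}(I_j/I_{j+1})\,w^n. \tag{1}$$

*The special fibre.* By Lemma 2, $A=\mathbb C\{u_1,u_2\}^G$ for a cyclic group $G$ acting diagonally. The minimal resolution of this singularity is toric [Fu, §2.6], so $\nu$ is a monomial valuation. That is, there are rational numbers $\alpha,\beta>0$ with
$$\nu\Bigl(\sum c_{ik}u_1^iu_2^k\Bigr)=\min\{\alpha i+\beta k: c_{ik}\ne0\}.$$
Hence (1) is the algebra spanned by the monomials $u_1^iu_2^kw^n$ for which $u_1^iu_2^k$ is $G$-invariant and $\alpha i+\beta k\le ne$. This is the semigroup algebra of the cone over the rational triangle
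$$\{(i,k):\ i\ge0,\ k\ge0,\ \alpha i+\beta k\le e\},$$
taken with respect to the lattice of invariant Laurent monomials. So it is finitely generated, and its Proj is a normal toric surface $Y$ whose fan has three rays.

*The family.* Choose finitely many homogeneous elements of $\mathcal R$ that include generators of $R$ and lifts of generators of (1). Let $\mathcal R'$ be the $\mathbb C[t]$-algebra they generate. Since
$$R_nw^n[t]\subset\mathcal R'_n\subset\mathcal R_n\subset t^{-ne}R_nw^n[t],$$
the module $Q=\mathcal R_n/\mathcal R'_n$ is killed by a power of $t$. It also satisfies $Q=tQ$, so $Q=0$.

Thus $\mathcal R$ is finitely generated, and $\mathcal X=\operatorname{Proj}\mathcal R\to\mathbb A^1$ is flat and projective. Its fibre over $0$ is $Y$, and over $\mathbb A^1\setminus\{0\}$ it is the product family with fibre $X$.

Finally, choose $k>0$ such that $\mathcal O_{\mathcal X}(k)$ is invertible. On the fibres over $t\ne0$, this sheaf restricts to $\mathcal O_X(-krK_X)$. By (F2), it is isomorphic to $\mathcal O(-krK_{\mathcal X})$ near $Y$. So $K_{\mathcal X}$ is $\mathbb Q$-Cartier. ∎

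## 4. Proof of Theorem A(1)

**Lemma 4.** *Let $x,y,z,N$ be positive integers with $N\ge5$ and*
$$(x+y+z)^2=Nxyz. \tag{2}$$
*Then $x,y,z$ are pairwise coprime. Up to order, they are the weights of a surface in the row $K^2=N$ of the table.*

*Proof.* Regard (2) as a quadratic equation in $z$. Its other root is the positive integer
$$z'=Nxy-2x-2y-z=(x+y)^2/z.$$
Replacing $z$ by $z'$ preserves $\gcd(x,y,z)$, by the first expression. It preserves the square-free part of $z$, by the second. If $z>x+y$, then $z'<z$. So finitely many such steps and permutations lead to a solution with $x\le y\le z\le x+y$.

The function $s\mapsto(x+y+s)^2/s$ decreases on $0<s\le x+y$. For this reduced solution we therefore have
$$5\le N\le\frac{(x+2y)^2}{xy^2}\le\frac9x.$$
Hence $x=1$, and $z$ is $y$ or $y+1$. These two cases give $N=(2+1/y)^2$ and $N=4+4/y$ respectively. So $(x,y,z;N)$ is one of
$$(1,1,1;9),\qquad(1,1,2;8),\qquad(1,2,3;6),\qquad(1,4,5;5).$$

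It follows that the original triple has greatest common divisor $1$. By (2), a prime dividing two entries divides the third, so the entries are pairwise coprime. Up to order, their square-free parts are $(1,1,1)$, $(1,1,2)$, $(1,2,3)$ or $(1,1,5)$ respectively. Taking the square root of (2) gives the equation in the table. ∎

*Proof of Theorem A(1).* The general fibre of the smoothing is a smooth del Pezzo surface of degree $N=K_X^2$. So $N$ is an integer, and (F1) gives $h^0(-K_X)\ge N+1\ge6$. By (Q1), Theorem C applies. Thus $X$ is a $\mathbb Q$-Gorenstein deformation of a toric surface $Y$ whose fan has three rays, and $K_Y^2=N$.

Let $v_1,v_2,v_3$ be the primitive generators of the rays, and let $D_1,D_2,D_3$ be the corresponding divisors. Put
$$x=|\det(v_2,v_3)|,\qquad y=|\det(v_3,v_1)|,\qquad z=|\det(v_1,v_2)|,$$
so that $xv_1+yv_2+zv_3=0$. The standard toric formulas [Fu] read
$$D_1/x\equiv D_2/y\equiv D_3/z,\qquad D_1\cdot D_2=1/z,\qquad -K_Y\sim D_1+D_2+D_3.$$
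They give $N=K_Y^2=(x+y+z)^2/(xyz)$, so Lemma 4 applies.

The vectors $v_i$ span a sublattice of index $\gcd(x,y,z)=1$. Therefore $Y=\mathbb P(x,y,z)$, and this surface is in the table. ∎

## 5. Proof of Theorem A(2)

We quote two standard facts.

**(Q2)** [KSB, §3], [Ha, §3] *Let $\gcd(l,n)=1$, and let $\mu_n$ act on $(\xi,\eta,\zeta)$ with weights $(1,-1,l)$. The singularity $\frac1{dn^2}(1,dnl-1)$ is $\{\xi\eta=\zeta^{dn}\}/\mu_n$. Each of its $\mathbb Q$-Gorenstein deformations over a disc has the form*
$$\{\xi\eta=g_t(\zeta^n)\}/\mu_n, \tag{3}$$
*where $g_t$ is a monic polynomial of degree $d$.*

**(Q3)** [Wa, Proposition 6.4] *If a normal projective surface $X$ has $H^2(X,T_X)=0$, then any given deformations of its singular points are induced by a deformation of $X$.*

Let $Y=\mathbb P(x,y,z)$ be in the table. Let $\mathcal X\to\Delta$ be a $\mathbb Q$-Gorenstein family with $X_0=Y$, possibly trivial, and let $X=X_t$ be a nearby fibre. Then $-K_X$ is ample because $-K_Y$ is.

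*Local smoothings exist.* Squaring the equation in the table gives (2). So the weights are pairwise coprime, and $z\mid(x+y)^2$. The coordinate point of type $\frac1z(x,y)$ is therefore of type $\frac1z(1,q)$ with $z\mid(1+q)^2$.

Write $z=kn$ and $1+q=kl$ with $\gcd(l,n)=1$. Then $n\mid k$, say $k=dn$, and the point has type $\frac1{dn^2}(1,dnl-1)$. The same argument applies to the other two coordinate points.

By (Q2), each singular point of $X$ lies on a surface of the form (3). The group $\mu_n$ acts freely away from the origin, so a singular point other than the origin is Du Val of type $A$. If the origin lies on the surface, it has type $\frac1{d'n^2}(1,d'nl-1)$ with $d'=\operatorname{ord}_0g_t$. So $X$ has quotient singularities.

Each of these points is smoothed by the family $\{\xi\eta=g_t(\zeta^n)+s\}/\mu_n$ with parameter $s$. Its total space is $\mathbb C^3/\mu_n$, which is $\mathbb Q$-Gorenstein.

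*The local smoothings globalise.* If a map of coherent sheaves on a projective surface is surjective outside a finite set, then it is surjective on $H^2$. The same holds with "bijective" in place of "surjective".

The Euler map $\mathcal O(x)\oplus\mathcal O(y)\oplus\mathcal O(z)\to T_Y$ is surjective away from the coordinate points. Also $H^2(Y,\mathcal O(k))=0$ for $k\ge0$. Hence $H^2(Y,T_Y)=0$.

The relative tangent sheaf $T_{\mathcal X/\Delta}$ is torsion free, so it is flat over $\Delta$. For every $t$, the map $T_{\mathcal X/\Delta}|_{X_t}\to T_{X_t}$ is bijective outside a finite set, and so bijective on $H^2$. Semicontinuity now gives $H^2(X,T_X)=0$.

By (Q3), the local smoothings extend to a smoothing of $X$. It is $\mathbb Q$-Gorenstein, because that is a local condition. Its general fibre has ample anticanonical class, so it is a del Pezzo surface of degree $K_X^2=K_Y^2$. ∎

## 6. Proof of Theorem B

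The only smooth del Pezzo surface of degree $9$ is $\mathbb P^2$. So by Theorem A(2), the listed surfaces have quotient singularities and admit smoothings to $\mathbb P^2$.

Conversely, let $\mathcal X\to\Delta$ be any smoothing to $\mathbb P^2$ of a surface $X=X_0$ with quotient singularities. By (F1), $-K_X$ is big, so $X$ is Moishezon. Its singularities are rational, so it is projective [Ar, Theorem 2.3].

By (F1) again, $h^0(-K_X)\ge10$. Hence $h^2(\mathcal O_X)=h^0(K_X)=0$. After shrinking $\Delta$, we have $H^2(\mathcal X,\mathcal O_{\mathcal X})=0$, and $\mathcal X$ deformation retracts onto $X$.

Let $M$ be any line bundle on $X$. By the exponential sequence, there is a line bundle $\mathcal M$ on $\mathcal X$ with $c_1(\mathcal M|_X)=c_1(M)$. On the fibres $X_t\cong\mathbb P^2$ it restricts to $\mathcal O(k)$, for a fixed integer $k$. By (F2),
$$3\mathcal M+kK_{\mathcal X}\sim0,\qquad\text{and so}\qquad 3M\equiv-kK_X.$$

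Since $M$ was arbitrary, $\rho(X)=1$, and the big divisor $-K_X$ is ample. Taking $M$ ample gives $k\neq0$. Therefore $K_{\mathcal X}$ is $\mathbb Q$-Cartier and $K_X^2=9$. Theorem A(1) completes the proof. ∎
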